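# Moderate deviations for Euler approximations of ergodic diffusions: measurable coefficients, superlinear drifts and sharp step size conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when time-inhomogeneous functionals of the Euler scheme of an ergodic diffusion satisfy the sample path moderate deviation principle with the Gaussian rate function of the diffusion. The coefficients and the observable are only assumed measurable in space, and the drift may grow at any polynomial rate. Three conditions are sufficient. They concern the growth of the observable, the stability of the scheme and its bias. For observables of a definite sign and order at infinity they are also necessary, up to the constant in a logarithmic term. For a class of Langevin equations we identify that constant, together with the non-Gaussian rate that appears at the stability threshold. For Hölder coefficients the bias condition becomes an explicit bound on the step size. These results extend and sharpen a theorem of Ganguly and Sundar.

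**AMS subject classifications:** 60F10, 60H10, 60H35, 65C30.

**Keywords:** ergodic diffusions, Euler approximation, moderate deviations, superlinear drift, measurable coefficients.

## 1. Introduction

Let $X$ be an ergodic solution of
$$X_t=x_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad x_0\in\mathbb R^d. \tag{1.1}$$
Write $\pi$ for its invariant distribution, $P_t$ for its semigroup, $a=\sigma\sigma^T$ and $\mathcal L=b\cdot D+\frac12a:D^2$. Integrals against $\pi$ are commonly estimated by averaging along the Euler scheme
$$Z_t=x_0+\int_0^t b(Z_{\underline s})\,ds+\int_0^t\sigma(Z_{\underline s})\,dB_s,\qquad \underline s=h\lfloor s/h\rfloor. \tag{1.2}$$
For $f:[0,T]\times\mathbb R^d\to\mathbb R^n$ with $\pi(f(t,\cdot))=0$, the error of such an average is
$$\Xi_\varepsilon(t)=\varepsilon\int_0^{t/\varepsilon}f(\varepsilon\hat s,Z_{\hat s})\,ds,\qquad 0\le t\le T. \tag{1.3}$$
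Here $\hat s=s$ gives the integral estimator and $\hat s=\underline s$ the Riemann sum. All our theorems hold for both. We study deviations of size $\delta=\delta(\varepsilon)$ when, as $\varepsilon\to0$,
$$h=h(\varepsilon)\to0,\qquad \delta\to0,\qquad \lambda:=\delta^2/\varepsilon\to\infty. \tag{1.4}$$

Ganguly and Sundar [GS, Theorem 2.10] proved a moderate deviation principle (MDP) for $\Xi_\varepsilon/\delta$; their step $\Delta$ is $\varepsilon h$. They assume that $b$ and $\sigma$ are $\nu$-Hölder, that $x\cdot b(x)\le-\gamma|x|^{1+\alpha}$ at infinity, and that
$$h^{\nu/2}=o(\sqrt\varepsilon). \tag{1.5}$$
Their hypotheses restrict $\alpha$ to $(0,1]$. They also require $f$ to be $\frac12$-Hölder in time, and they impose bounds on the solution of $\mathcal Lu=-f$ and on its derivatives. These bounds imply $f=O(|x|^{2\alpha})$.

Later work on discretized diffusions has mostly used smooth data. Cramér-type estimates at a single time were obtained in [LTX, FHX], and in [CJW] for the Milstein scheme. Within their setting these are finer than an MDP. Jin [J] proved a large deviation principle (LDP) for the backward Euler scheme with $C^4$ coefficients, strongly dissipative drift and bounded Lipschitz observables. For the diffusion itself see [G, GL]. The trade-off between the growth of $f$ and the admissible scales appears for a fixed Markov chain in [DGM]. The single long excursion behind it is analysed in dimension one in [BBLZ].

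For $\alpha>1$ there is a further difficulty. The scheme (1.2) is then transient and its moments diverge [RT, MSH, HJK], although exploding paths are rare enough to be discarded for some purposes [MT]. On an exponential scale they compete with the Gaussian deviations.

We show that for Borel coefficients, every $\alpha\ge0$ and $f=O(|x|^p)$, the MDP is governed by three conditions. Leaving aside a logarithmic term, they read
$$\delta\lambda^{\frac{p-2\alpha}{1+\alpha}}\to0,\qquad h^{\frac{\alpha+1}{\alpha-1}}\lambda\to0\ \ (\text{if }\alpha>1),\qquad \text{stationary bias}=o(\delta).$$
Theorem 2.3 proves sufficiency and Theorem 2.4 necessity. Theorem 2.6 describes the critical case of the second condition. If $a,b,f$ are $\nu$-Hölder, Theorem 2.7 replaces (1.5) by $h^\nu=o(\delta)$, which cannot be improved. For Lipschitz data the requirement $h=o(\varepsilon)$ thus becomes $h=o(\delta)$.

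In place of the variational method of [GS] we expand products of Feynman–Kac operators on a scale of weighted spaces. This is a time-inhomogeneous version of Nagaev's method, in the spirit of [HP]. Feynman–Kac operators over blocks of steps also appear in [J]. Uniformity in $h$ comes from estimates of Krylov and Safonov, which need no regularity of the coefficients.

Section 2 contains the main results and the facts quoted from the literature. Section 3 gives a second form of the rate function, and Section 4 the estimates on the scheme. Sufficiency is proved in Section 5. Section 6 treats necessity and the critical scale, and Section 7 the bias.

*Notation.* We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $g^z=g(\cdot+z)$, and $\phi_A$ is the centered Gaussian density with covariance $A$. For $m\ge0$,
$$\|g\|_m=\|\langle\cdot\rangle^{-m}g\|_{L^{4d}(\mathbb R^d)},\qquad \|g\|_{2,m}=\|g\|_m+\|Dg\|_m+\|D^2g\|_m .$$
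Note that $\|g^z\|_m\le C\langle z\rangle^m\|g\|_m$. Positive constants $c,C$ may change from line to line but never depend on $h$ or $\varepsilon$, both of which are taken small. Probabilities $p_\varepsilon$ are called *negligible* if $\lambda^{-1}\log p_\varepsilon\to-\infty$.

## 2. Mathematical framework and prerequisites

### 2.1 Formulation and main results

The following two hypotheses and (1.4) are in force throughout.

**Condition 2.1.** The coefficients are Borel, and for some $\alpha\ge0$, $\gamma>0$ and $K\ge1$:

1. $x\cdot b(x)\le-\gamma|x|^{1+\alpha}$ for $|x|\ge K$, and $|b(x)|\le K\langle x\rangle^\alpha$ for all $x$;
2. $K^{-1}I\le a\le KI$;
3. for every starting point, (1.1) has a weak solution that is unique in law.

The third item follows from the first two if $a$ is continuous or $d\le2$ [SV]. Lemma 4.3 shows that $X$ is exponentially ergodic.

**Assumption 2.2.** The function $f$ is Borel, $\pi(f(t,\cdot))=0$ for all $t$, and $|f(t,x)|\le C\langle x\rangle^p$ for some $p\ge0$. For the Riemann sum, each $f(\cdot,x)$ is also continuous almost everywhere.

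Define the bounded, nonnegative definite matrices
$$M_f(t)=\int_0^\infty\mathbb E_\pi\big[f(t,X_0)f(t,X_s)^T+f(t,X_s)f(t,X_0)^T\big]\,ds.$$
For absolutely continuous $\xi$ with $\xi(0)=0$, put
$$I_f(\xi)=\int_0^T\sup_{v\in\mathbb R^n}\Big\{v\cdot\dot\xi(t)-\tfrac12v^TM_f(t)v\Big\}\,dt,$$
and put $I_f(\xi)=\infty$ otherwise. When $M_f$ is invertible this is the rate function $\frac12\int\dot\xi^TM_f^{-1}\dot\xi$ of [GS]. A family of processes *satisfies the MDP* if it satisfies the LDP in $C([0,T],\mathbb R^n)$ with normalization $\lambda^{-1}\log\mathbb P$ and good rate function $I_f$.

To define the bias for every $\alpha$ we need an auxiliary scheme. Fix $\theta>0$ such that
$$\limsup_{|x|\to\infty}|x|^{-1-\alpha}\big(2x\cdot b(x)+\theta|x|^{1-\alpha}|b(x)|^2\big)<0. \tag{2.1}$$
Any $\theta<2\gamma/K^2$ will do. If $\alpha\le1$, let $R_h=\infty$. If $\alpha>1$, let
$$R_h=(\theta/h)^{1/(\alpha-1)},\qquad \kappa=\frac{\alpha+1}{\alpha-1}.$$
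Put $r(x)=\langle x\rangle\wedge R_h$ and $b_h(x)=(r(x)/\langle x\rangle)^\alpha b(x)$. Let $Y$ be the scheme (1.2) with $b_h$ in place of $b$, so that $Y=Z$ if $\alpha\le1$. By Lemma 4.3 the chain $(Y_{kh})_k$ has a unique invariant law $\pi_h$. The *stationary bias* is
$$\mathfrak m_\varepsilon(t)=\varepsilon\int_0^{t/\varepsilon}\mathbb E_{\pi_h}f(\varepsilon\hat s,Y_{\hat s})\,ds .$$

The conditions on growth, stability and bias are
$$\delta\,\lambda^{(p-2\alpha)/(1+\alpha)}\to0, \tag{G}$$
$$\lambda^{-1}\big(c\,h^{-\kappa}-\log(1/\varepsilon)\big)\to\infty, \tag{S$_c$}$$
$$\sup_{t\le T}|\mathfrak m_\varepsilon(t)|=o(\delta). \tag{B}$$
Condition (G) is automatic if $p\le2\alpha$. Condition (S$_c$) is imposed only if $\alpha>1$. It implies $h^\kappa\lambda\to0$, and is equivalent to this whenever $h^\kappa\log(1/\varepsilon)\to0$.

**Theorem 2.3.** *There is $c_1>0$, depending only on $b,\sigma,\theta$, such that under (G) and (S$_{c_1}$) the family $(\Xi_\varepsilon-\mathfrak m_\varepsilon)/\delta$ satisfies the MDP. Under the same conditions, $\Xi_\varepsilon/\delta$ satisfies the MDP if and only if (B) holds.*

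We say that $f$ has *exact order $p$* if one of its components, say $f_1$, satisfies $f_1(t,x)\ge c\langle x\rangle^p$ for all $t$ and all $|x|\ge C$.

**Theorem 2.4.** *There is $c_2>0$, depending only on $b,\sigma$, with the following property. If $f$ has exact order $p$ and $\Xi_\varepsilon/\delta$ satisfies the MDP, then (G) and (S$_{c_2}$) hold.*

Together the two theorems give a characterization.

**Corollary 2.5.** *Let $f$ have exact order $p$.*

1. *If $\alpha\le1$, then $\Xi_\varepsilon/\delta$ satisfies the MDP if and only if (G) and (B) hold.*
2. *If $\alpha>1$ and $h^\kappa\log(1/\varepsilon)\to0$, then it satisfies the MDP if and only if (G) and (B) hold and $h^\kappa\lambda\to0$.*

The next result identifies the constant in (S$_c$) for a class of Langevin equations. For $\alpha>1$ put $F(y)=(1-|y|^{\alpha-1})y$, $r_*=2^{1/(\alpha-1)}$ and
$$c_*=\inf\Big\{\tfrac12\sum_{k<l}|y_{k+1}-F(y_k)|^2:\ l\ge1,\ y_0=0,\ |y_l|\ge r_*\Big\}. \tag{2.2}$$
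This number is finite. It is positive because $|F(y)|<|y|$ for $0<|y|<r_*$.

**Theorem 2.6.** *Let $\alpha>1$, $\sigma=I$ and $b(x)=-|x|^{\alpha-1}x+o(|x|^\alpha)$, so that (2.1) holds for every $\theta<2$.*

*(a) Theorem 2.3 holds with any $c_1<c_*$, provided $\theta$ is close enough to $2$. Theorem 2.4 holds with any $c_2>c_*$.*

*(b) Let $f$ be scalar and of exact order $p$, with $v=\int_0^TM_f\,dt>0$. Assume (G), (B), $\log(1/\varepsilon)=o(\lambda)$ and $h^{-\kappa}/\lambda\to\ell\in(0,\infty)$. Then for all $y>0$,*
$$\lim_{\varepsilon\to0}\lambda^{-1}\log\mathbb P\big(\Xi_\varepsilon(T)\ge y\delta\big)=-\min\Big\{\frac{y^2}{2v},\ c_*\ell\Big\}.$$

Finally we turn (B) into a condition on $h$. Let $\mathcal H^\beta$ be the class of Borel functions such that, for some $C$ and $N$,
$$|g(x)|\le C\langle x\rangle^N,\qquad|g(x)-g(y)|\le C|x-y|^\beta\langle x\rangle^N\langle y\rangle^N .$$
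For $\beta=0$ this only asks for polynomial growth.

**Theorem 2.7.** *Let $a$ be $\nu$-Hölder with $0<\nu\le1$. Let $b$ and $f(t,\cdot)$ belong to $\mathcal H^\beta$, uniformly in $t$, where $0\le\beta\le\nu$. Then $\sup_t|\mathfrak m_\varepsilon(t)|\le Ch^{(\nu+\beta)/2}$. Consequently $\Xi_\varepsilon/\delta$ satisfies the MDP provided that (G) holds, that $h^\kappa\lambda\to0$ if $\alpha>1$, and that*
$$h^{(\nu+\beta)/2}=o(\delta). \tag{2.3}$$
*For $0<\beta\le\nu<1$, this conclusion is false in general if $o(\delta)$ is replaced by $O(\delta)$.*

**Remark 2.8.** Under the hypotheses of [GS, Theorem 2.10] we have $\alpha\le1$ and may take $p=2\alpha$. That theorem is therefore contained in the case $\beta=0$ of Theorem 2.7, where (2.3) is already weaker than (1.5).

Our characterization leaves one window open. If $\alpha>1$ and $h^\kappa\log(1/\varepsilon)$ has limit points in $[c_1,c_2]$, Theorems 2.3 and 2.4 need not decide whether the MDP holds. In the setting of Theorem 2.6 the window shrinks to the point $c_*$.

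**Example 2.9.** Let $\alpha\ge1$ and consider the Riemann sum of $f=-2x\cdot b-\operatorname{tr}a=-\mathcal L|x|^2$. This function has exact order $1+\alpha\le2\alpha$. The identity $\mathbb E_{\pi_h}|Y_h|^2=\mathbb E_{\pi_h}|Y_0|^2$ gives
$$\pi_h(-2x\cdot b_h-\operatorname{tr}a)=h\,\pi_h(|b_h|^2).$$
In particular $2\pi_h(|x||b_h|)\ge d/K$. The moments of $\pi_h$ are bounded by Lemma 4.3, so $c\le\pi_h(|b_h|^2)\le C$. With (4.1) we obtain $ch\le\pi_h(f)\le Ch$.

For the Ornstein–Uhlenbeck process the MDP for this functional therefore holds exactly when $h=o(\delta)$. Thus (2.3) is also sharp for $\nu=\beta=1$. For the double well $b(x)=x-x^3$, $\sigma=1$, with $h^2\log(1/\varepsilon)\to0$, the MDP holds exactly when
$$h=o\big(\min\{\delta,\ \sqrt\varepsilon/\delta\}\big).$$
Bias limits the step below the scale $\delta=\varepsilon^{1/4}$, and explosion limits it above that scale.

### 2.2 Results used from the literature

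Let $d\zeta_s=\beta_s\,ds+\sigma_s\,dB_s$ be an Itô process with $K^{-1}I\le\sigma_s\sigma_s^T\le KI$.

**(K1)** *Krylov's estimate* [K2, Lemma 4.2]. For Borel $g$,
$$\mathbb E\int_0^t|g(\zeta_s)|\,ds\le C(d,K)\Big(\sqrt t+\mathbb E\int_0^t|\beta_s|\,ds\Big)\|g\|_{L^d}.$$

**(K2)** *The Krylov–Safonov estimate* ([KS]; see [K3, Section 3]). Let $R\ge1$ and $|\zeta_0|\le R$. Suppose $|\beta_s|\le K'$ up to the exit time $e$ from $\{|x|<2R\}$. If a Borel set $\Gamma$ fills at least one eighth of $[1,2]\times\{|x|\le1\}$, then
$$\mathbb E\int_0^e1_\Gamma(s,\zeta_s)\,ds\ge c(d,K,K',R)>0.$$

For $d=1$, (K1) follows from Tanaka's formula, and (K2) follows by adding an independent coordinate.

**(H)** *Harris' theorem*, in the form of [HM]; see also [HMS]. Let $\mathsf P$ be a Markov kernel and $W\ge1$, with $\mathsf PW\le q_0W+C_0$ and $q_0<1$. Suppose that $\mathsf P(x,E)-\mathsf P(y,E)\le1-c$ for all $E$ whenever $W(x)+W(y)\le4C_0/(1-q_0)$. Then there are $\iota>0$ and $q<1$, depending only on $q_0,C_0,c$, such that
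$$[\mathsf P\varphi]\le q[\varphi],\qquad\text{where }[\varphi]=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{2+\iota W(x)+\iota W(y)}.$$
(One takes $\iota=c/(2C_0)$ and uses a maximal coupling.) The kernel has a unique invariant law, under which $W$ has mean at most $C_0/(1-q_0)$.

**(E)** *Elliptic solvability* [K1]. Let $a$ be uniformly continuous. For each $m$ there is $\omega>0$ such that $v\mapsto\frac12a:D^2v-\omega v$ is an isomorphism between the spaces normed by $\|\cdot\|_{2,m}$ and $\|\cdot\|_m$. This is the usual $W^{2,4d}(\mathbb R^d)$ theorem, because conjugation by $\langle x\rangle^m$ adds only bounded lower order terms.

## 3. An equivalent form of the rate function

**Lemma 3.1.** *For continuous $\xi$ with $\xi(0)=0$,*
$$I_f(\xi)=\sup_\vartheta\Big\{\int_0^T\vartheta\cdot d\xi-\frac12\int_0^T\vartheta^TM_f\vartheta\,dt\Big\},$$
*where $\vartheta$ ranges over step functions. Moreover $I_f(\xi)\ge c\,t^{-1}\sup_{s\le t}|\xi(s)|^2$ for $0<t\le T$.*

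*Proof.* The supremum is clearly at most $I_f(\xi)$. Suppose it is finite. Since $M_f$ is bounded, $\vartheta\mapsto\int\vartheta\cdot d\xi$ is bounded in the $L^2$ norm. Hence $\xi$ is absolutely continuous with $\dot\xi\in L^2$, and the supremum may be taken over all of $L^2$. The choice $\vartheta=(M_f+\eta I)^{-1}\dot\xi$ gives at least $\frac12\int\dot\xi^T(M_f+\eta I)^{-1}\dot\xi$, which increases to $I_f(\xi)$ as $\eta\downarrow0$. The last claim follows from $I_f(\xi)\ge c\int|\dot\xi|^2$. ∎

## 4. Some estimates

The definitions give
$$h\,r^{\alpha-1}\le\theta,\qquad|b_h|\le Kr^\alpha,\qquad h|b_h|\le K\theta r,\qquad|b_h-b|\le Ch^2\langle x\rangle^{3\alpha}. \tag{4.1}$$
Let $Q$ be the one-step kernel of $Y$. For $t\in h\mathbb N$ put
$$V(x)=\int_0^{\langle x\rangle}(s\wedge R_h)^\alpha ds,\qquad A_t=h\sum_{k<t/h}\ \sup_{kh\le s\le(k+1)h}r(Y_s)^{2\alpha}.$$
Then $A_t\ge t$ and $\langle x\rangle r^\alpha/(1+\alpha)\le V\le\langle x\rangle r^\alpha$. The gradient $DV$ is Lipschitz, with $|DV|\le r^\alpha$ and $|D^2V|\le Cr^{\alpha-1}$ a.e.

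**Lemma 4.1.** *There is $c_0\in(0,1)$ such that for $0<\mu\le c_0$,*
$$\log\mathbb E_x\exp\big(\mu\{V(Y_h)-V(x)+c_0A_h\}\big)\le C\mu h\,1_{\{|x|\le C\}} .$$

*Proof.* Write $r=r(x)$, $\chi=(r/\langle x\rangle)^\alpha$ and $x'=x+hb_h(x)$. We have $h\chi\le\theta\langle x\rangle^{1-\alpha}$. So for large $|x|$, (2.1) gives
$$\langle x'\rangle^2-\langle x\rangle^2=h\chi\,(2x\cdot b+h\chi|b|^2)\le-c\,hr^\alpha\langle x\rangle .$$
Thus $\langle x'\rangle\le\langle x\rangle-chr^\alpha$. We may decrease $c$ so that $chr^\alpha\le\langle x\rangle/2$, and then $V(x')\le V(x)-chr^\alpha(r/2)^\alpha$. On bounded sets $V(x')-V(x)\le Ch$. Hence there is $\gamma_0>0$ such that, for all $x$,
$$V(x')-V(x)\le-\gamma_0hr^{2\alpha}+Chr^{\alpha-1}.$$

Let $U=\sup_{s\le h}|\sigma(x)B_s|$. Consider points $y=x+sb_h(x)+z$ with $s\le h$ and $|z|\le U$. They satisfy $r(y)\le Cr+U$.

- If $U\le\frac14$, then $r(y)\le Cr$ and $r(y)^{\alpha-1}\le Cr^{\alpha-1}$. For $\alpha<1$ the second bound holds because $r(y)\ge r/2$.
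- If $U>\frac14$, we use $r(y)^{\alpha-1}\le\theta/h$. Separating the cases $U\le r$ and $U>r$, we also get $hr(y)^{2\alpha}\le Chr^{2\alpha}+CU^2/h$.

By Taylor's formula at $x'$, the expression in braces is at most
$$(Cc_0-\gamma_0)hr^{2\alpha}+Chr^{\alpha-1}+DV(x')\cdot\sigma(x)B_h+Cr^{\alpha-1}U^2+Ch^{-1}U^21_{\{U>1/4\}},$$
with $C$ independent of $c_0$. Apply Hölder's inequality to the three random terms. We have $\mathbb Ee^{cU^2/h}\le C$ and $hr^{\alpha-1}\le\theta$. So for small $c_0$ these terms contribute at most $C\mu^2hr^{2\alpha}$, $C\mu hr^{\alpha-1}$ and $C\mu e^{-c/h}$ to the logarithm. The total is at most
$$\mu hr^{2\alpha}(-\gamma_0+Cc_0+Ch+C/r).$$
For small $c_0$ and $h$ this is negative outside a fixed ball. ∎

For $i=1,\dots,4$ put $\mu_i=2^{i-4}c_0$, $W_i=e^{\mu_iV}$ and $|\varphi|_i=\sup|\varphi|/W_i$. Thus $W_{i+1}=W_i^2$. Lemma 4.1 gives, for $t\in h\mathbb N$,
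$$\mathbb E_x\big[W_i(Y_t)e^{\mu_ic_0A_t}\big]\le e^{Ct}W_i(x),\qquad QW_i\le e^{-ch}W_i+Ch. \tag{4.2}$$
Let $U_k$ be the analogue of $U$ in step $k$. During that step, $\langle Y_s\rangle\le C\langle Y_{kh}\rangle+U_k$. Hence (4.2) and Jensen's inequality yield, for all $N$,
$$\sup_s\mathbb E_x\langle Y_s\rangle^N\le C_NW_1(x),\qquad \mathbb E_xA_t\le C(V(x)+t). \tag{4.3}$$

**Corollary 4.2.** *For $R\ge1$,*
$$\mathbb P_x\Big(\sup_{s\le t}\langle Y_s\rangle>R\Big)\le C(W_1(x)+t)\exp\big(-cR(R\wedge R_h)^\alpha\big).$$

*Proof.* On this event some $k\le t/h$ has $\langle Y_{kh}\rangle\ge cR$ or $U_k\ge R/2$. In the first case $V(Y_{kh})\ge cR(R\wedge R_h)^\alpha$. We then apply the maximal inequality to the nonnegative supermartingale $W_1(Y_{kh})+C(t-kh)$. The second case has probability at most $C(1+t/h)e^{-2cR^2/h}\le C(1+t)e^{-cR^2/h}$, and $(R\wedge R_h)^\alpha\le\theta R/h$. ∎

Let $\tau=h\lceil3/h\rceil\in[3,4]$ and $\mathsf P=Q^{\tau/h}$.

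**Lemma 4.3.** *The kernel $Q$ has a unique invariant law $\pi_h$, and $\pi_h(W_4)\le C$. There are $q<1$, independent of $h$, and seminorms $[\cdot]_i$ vanishing on constants, such that*
$$[\mathsf P\varphi]_i\le q[\varphi]_i,\qquad c\,|\varphi-\pi_h(\varphi)|_i\le[\varphi]_i\le C|\varphi|_i. \tag{4.4}$$
*The diffusion has a unique invariant law $\pi$. For $W=\exp(\mu\langle x\rangle^{1+\alpha})$ with small $\mu>0$, we have $\pi(W)<\infty$, and $|P_t\varphi-\pi(\varphi)|\le Ce^{-ct}W$ whenever $|\varphi|\le W$.*

*Proof.* By (4.2) and (H), it suffices to prove the following claim for each $R\ge1$. For every Borel set $E$, either $\mathsf P(\cdot,E)\ge c_R$ on $\{|x|\le R\}$, or $\mathsf P(\cdot,E^c)\ge c_R$ there.

Put $v_k=Q^{\tau/h-k}1_E$. For $s\in[kh,kh+h/2]$, let $w(s,y)$ be the average of $v_{k+1}$ over the ball of radius $\sqrt h$ about $y$. Such times fill at least a quarter of $[1,2]$. Replacing $E$ by $E^c$ replaces $w$ by $1-w$. We may therefore assume that $\{w\ge\frac12\}$ meets $[1,2]\times\{|y|\le1\}$ in a set $\Gamma$ that fills at least one eighth of this cylinder. By (K2), with probability at least $c_R$ the process $(s,Y_s)$ visits $\Gamma$ before $Y$ leaves $\{|y|<2R\}$.

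Consider the martingale $m_s=\mathbb P_x(Y_\tau\in E\mid\mathcal F_s)$. For $s\in[kh,(k+1)h)$ and $u=(k+1)h-s$, its right-continuous version is
$$m_s=\int v_{k+1}(y)\,\phi_{ua(Y_{kh})}\big(y-Y_s-ub_h(Y_{kh})\big)\,dy .$$
At such a visit to $\Gamma$ we have $u\ge h/2$ and $|b_h(Y_{kh})|\le C_R$. Therefore $m_s\ge c_R'\,w(s,Y_s)\ge c_R'/2$. Doob's inequality gives $\mathsf P(x,E)=m_0\ge c_Rc_R'/2$, which proves the claim.

For the diffusion, a direct computation gives $\mathcal LW\le-cW+C$. Also
$$P_31_E(x)=\mathbb E_x\int_1^2P_{3-s}1_E(X_s)\,ds.$$
So (K2), applied to $\{(s,y):P_{3-s}1_E(y)\ge\frac12\}$ or to the corresponding set for $E^c$, proves the same claim for $P_3$. Now apply (H). ∎

For $0<s\le h$, the conditional density of $w_s=(Y_s-Y_0)/\sqrt s$ given $Y_0=x$ is $p_s(x,w)=\phi_{a(x)}(w-\sqrt s\,b_h(x))$. We use $\langle w-v\rangle^{-1}\le2\langle v\rangle/\langle w\rangle$ and the mean value theorem. For every $k$ and every symmetric $A$ with $K^{-1}I\le A\le KI$, they give
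$$p_s(x,w)\le C_k\frac{\langle x\rangle^{\alpha k}}{\langle w\rangle^{k}},\qquad|p_s(x,w)-\phi_A(w)|\le C_k\big(\sqrt h+|a(x)-A|\big)\frac{\langle x\rangle^{\alpha(k+1)}}{\langle w\rangle^{k}}. \tag{4.5}$$

The next lemma is a stationary counterpart of Zhang's discretized Krylov estimate [Z].

**Lemma 4.4.** *For all $m,N\ge0$ and $0<s\le h$,*
$$\mathbb E_{\pi_h}\Big[\langle Y_0\rangle^N\langle w_s\rangle^N\big(|g(Y_0)|+|g(Y_s)|\big)\Big]\le C_{m,N}\|g\|_m. \tag{4.6}$$

*Proof.* Let $\bar\pi_h(g)=h^{-1}\int_0^h\mathbb E_{\pi_h}g(Y_s)\,ds$. Applying (K1) on $[0,\tau]$ gives $\bar\pi_h(|g|)\le C\|g\|_{L^d}$.

Put $G=\phi_{2KhI}*|g|$. Then $\mathbb E_xG(Y_s)$ is the integral of $|g|$ against the Gaussian law with mean $x+sb_h(x)$ and covariance $sa(x)+2KhI$. If $h-s\le h\langle x\rangle^{-\alpha}$, this mean is within $Kh$ of the mean of $Y_h$. The law then dominates a fixed multiple of the law of $Y_h$. Hence
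$$\mathbb E_x|g(Y_h)|\le C\langle x\rangle^\alpha h^{-1}\int_0^h\mathbb E_xG(Y_s)\,ds.$$
By invariance and the Cauchy–Schwarz inequality, $\pi_h(|g|)\le C\bar\pi_h(G^2)^{1/2}\le C\|g\|_{L^{2d}}$. A second use of Cauchy–Schwarz gives, for all $m$ and $N$,
$$\pi_h(\langle\cdot\rangle^N|g|)\le C\,\pi_h(\langle\cdot\rangle^{-2m}g^2)^{1/2}\le C\|g\|_m .$$
Apply this to $g$ and to $g^{\sqrt sw}$. Then integrate in $w$, using the first bound in (4.5) with $k$ large. ∎

**Lemma 4.5.** *As $h\to0$, the process $Y$ started from $\pi_h$ converges in law in $C([0,\infty),\mathbb R^d)$ to $X$ started from $\pi$. Moreover $\pi(|g|)\le C\|g\|_m$.*

*Proof.* The moment bounds give $\mathbb E_{\pi_h}|Y_t-Y_s|^4\le C|t-s|^2$ for $|t-s|\le1$, so the laws are tight. They are invariant under shifts by multiples of $h$, so any limit $X'$ is stationary. The bound $\mathbb E|g(X'_t)|\le C\|g\|_m$ holds for $g\in C_c$ by (4.6), and hence for Borel $g$.

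For $\varphi\in C_c^\infty$, the process
$$\varphi(Y_t)-\int_0^t\big[b_h(Y_{\underline s})\cdot D\varphi(Y_s)+\tfrac12a(Y_{\underline s}):D^2\varphi(Y_s)\big]\,ds$$
is a martingale. Replace $b_h$ and $a$ by functions $\tilde b,\tilde a\in C_c$. By (4.6) this changes the process by at most $Ct(\|b_h-\tilde b\|_m+\|a-\tilde a\|_m)$ in $L^1$. The analogous bound holds for $X'$. For large $m$ these norms can be made arbitrarily small, uniformly in small $h$.

The modified expression passes to the limit. Thus $X'$ solves the martingale problem for $\mathcal L$. By uniqueness in law it is the diffusion, and by stationarity its initial law is $\pi$. ∎

## 5. Laplace transforms and tightness

**Proposition 5.1.** *There are $\eta_0,C>0$, depending on $p$, with the following property. Let $H\ge1$, and let $g$ be a real Borel function such that*
$$|g(s,x)|\le\min\{\langle x\rangle^p,\ Hr(x)^{2\alpha}\},\qquad\mathbb E_{\pi_h}g(s,Y_{\hat s})=0\quad\text{for all }s.$$
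*Let $S=\int_0^tg(s,Y_{\hat s})\,ds$. Then for real $z$ with $|z|H\le\eta_0$,*
$$\Big|\log\mathbb E_{x_0}e^{zS}-\frac{z^2}2\operatorname{Var}_{\pi_h}S\Big|\le C(|z|+t|z|^3).$$

*Proof.* Set $g=0$ after time $t$, and let $N=\lceil t/\tau\rceil$. For $j<N$ define
$$\xi_j=\int_0^\tau g(j\tau+s,Y_{\hat s})\,ds,\qquad\mathcal K_j\varphi(x)=\mathbb E_x[e^{z\xi_j}\varphi(Y_\tau)],\qquad\mathcal K_j^{(l)}\varphi(x)=\mathbb E_x[\xi_j^l\varphi(Y_\tau)].$$
We have $|\xi_j|\le HA_\tau$. If $\eta_0\le\mu_1c_0/2$, then (4.2) gives
$$|(\mathcal K_j-\mathsf P)\varphi|_1\le C\eta_0|\varphi|_1. \tag{5.1}$$
For $1\le i,k\le3$, the Cauchy–Schwarz inequality with (4.2) and (4.3) gives
$$\mathbb E_x\big[|\xi_j|^ke^{|z\xi_j|}W_i(Y_\tau)\big]\le(\mathbb E_x\xi_j^{2k})^{1/2}\big(\mathbb E_x[e^{2\eta_0A_\tau}W_{i+1}(Y_\tau)]\big)^{1/2}\le CW_{i+1}(x).$$
Therefore
$$\Big|\mathcal K_j\varphi-\sum_{l<k}\frac{z^l}{l!}\mathcal K_j^{(l)}\varphi\Big|_{i+1}\le C|z|^k|\varphi|_i. \tag{5.2}$$
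This estimate loses a weight, but its constant does not involve $H$.

Define recursively $\varphi_N=1$, $\Lambda_j=\pi_h(\mathcal K_j\varphi_{j+1})$ and $\varphi_j=\mathcal K_j\varphi_{j+1}/\Lambda_j$. Then $\pi_h(\varphi_j)=1$ and
$$\mathbb E_{x_0}e^{zS}=\varphi_0(x_0)\prod_{j<N}\Lambda_j,\qquad\Lambda_j-1=\pi_h\big((\mathcal K_j-\mathsf P)\varphi_{j+1}\big). \tag{5.3}$$
Define also $u_N=0$ and $u_j=\mathsf Pu_{j+1}+\mathcal K_j^{(1)}1$. Then $\pi_h(u_j)=0$, and $|u_j|_1\le C$ by (4.3) and (4.4). We estimate $\varphi_j$ to successive orders.

*Order zero.* Suppose $[\varphi_{j+1}]_1\le1$. By (4.4) and (5.1),
$$[\varphi_j]_1\le\frac{q+C\eta_0}{1-C\eta_0}\le1$$
if $\eta_0$ is small. By induction, $|\varphi_j|_1\le C$ for all $j$.

*Order one.* By (5.2) with $i=k=1$, we have $\Lambda_j=1+O(z)$ and
$$[\varphi_j]_2\le\frac{q[\varphi_{j+1}]_2+C|z|}{1-C|z|}.$$
Since $|z|\le\eta_0$, iteration gives $|\varphi_j-1|_2\le C|z|$ for small $\eta_0$.

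*Order two.* Apply (5.2) to the function $1$ with $k=2$, and to $\varphi_{j+1}-1$ with $k=1$. This gives
$$|\mathcal K_j\varphi_{j+1}-\mathsf P\varphi_{j+1}-z\mathcal K_j^{(1)}1|_3\le Cz^2.$$
Hence $\Lambda_j=1+O(z^2)$. The centered functions $e_j=\varphi_j-1-zu_j$ therefore satisfy $|e_j-\mathsf Pe_{j+1}|_3\le Cz^2$. By (4.4), $|e_j|_3\le Cz^2$.

Finally insert $\varphi_{j+1}=1+zu_{j+1}+e_{j+1}$ into (5.3). Apply (5.2) to the three terms with $k=3,2,1$ respectively. We obtain
$$\Lambda_j=1+z^2\,\mathbb E_{\pi_h}\big[\tfrac12\xi_j^2+\xi_ju_{j+1}(Y_\tau)\big]+O(|z|^3).$$
By the Markov property these expectations sum to $\frac12\operatorname{Var}_{\pi_h}S$. Since $\varphi_0(x_0)=1+O(z)$, taking logarithms in (5.3) completes the proof. ∎

We shall also need a pointwise bound on $u_j=\sum_{i\ge0}\mathsf P^i\mathcal K^{(1)}_{j+i}1$. By (4.3) the first $k$ terms contribute at most $CH(V+k)$. By (4.4) the remaining terms contribute at most $Cq^kW_1$. Taking $k=\lceil CV(x)\rceil$ gives
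$$|u_j|\le CHV. \tag{5.4}$$

**Lemma 5.2.** *Suppose $|g_\varepsilon(t,x)|\le C\langle x\rangle^p$ and $g_\varepsilon\to g$ a.e. on $[0,T]\times\mathbb R^d$. Then*
$$\varepsilon\operatorname{Var}_{\pi_h}\int_0^{T/\varepsilon}g_\varepsilon(\varepsilon s,Y_{\hat s})\,ds\to2\int_0^\infty J(u;g)\,du,$$
*where $J(u;g)=\int_0^T\operatorname{Cov}_\pi\big(g(t,X_0),g(t,X_u)\big)\,dt$.*

*Proof.* The left side equals $2\int_0^\infty J_\varepsilon(u;g_\varepsilon)\,du$, where
$$J_\varepsilon(u;g)=\varepsilon\int_0^{(T/\varepsilon-u)^+}\operatorname{Cov}_{\pi_h}\big(g(\varepsilon s,Y_{\hat s}),\,g(\varepsilon s+\varepsilon u,Y_{\widehat{s+u}})\big)\,ds .$$
Condition at the first grid time after $s$ and at the last one before $s+u$. Then (4.2)–(4.4) give $|J_\varepsilon(u;g_\varepsilon)|\le Ce^{-cu}$. So it suffices to treat a fixed $u$.

By Lemmas 4.4 and 4.5, the bilinear forms underlying $J_\varepsilon(u;\cdot)$ and $J(u;\cdot)$ are uniformly bounded for the norm $(\int_0^T\|g(t,\cdot)^2\|_m\,dt)^{1/2}$. For large $m$ we have $g_\varepsilon\to g$ in this norm, and $C_c$ is dense for it. We may therefore assume $g_\varepsilon=g\in C_c([0,T]\times\mathbb R^d)$.

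The pair $(Y_{\hat s},Y_{\widehat{s+u}})$ has the law of $(Y_{s_1},Y_{u+s_2})$ for some $|s_1|,|s_2|\le h$. Lemma 4.5 and bounded convergence now give the result. ∎

Let $\Xi^Y_\varepsilon$ be (1.3) with $Y$ in place of $Z$, and put $\rho=(\lambda+\log(1/\varepsilon))^{1/(1+\alpha)}$.

**Proposition 5.3.** *If (G) holds and $\rho=O(R_h)$, then $(\Xi^Y_\varepsilon-\mathfrak m_\varepsilon)/\delta$ satisfies the MDP.*

*Proof. Truncation.* Let $p_+=(p-2\alpha)^+$. We claim that $\delta\rho^{p_++1+\alpha}/\lambda\to0$. Where $\lambda\ge\log(1/\varepsilon)$, this follows from (G) and $\delta\to0$. Elsewhere it follows from $\delta^2\le\varepsilon\log(1/\varepsilon)$ and $\rho^{1+\alpha}\le2\log(1/\varepsilon)$.

Choose $L=L(\varepsilon)\to\infty$ so slowly that, with $R=L\rho$ and $H=L^{2\alpha}R^{p_+}$,
$$\delta H\,\frac{\lambda+\log(1/\varepsilon)}{\lambda}\to0. \tag{5.5}$$
We have $R(R\wedge R_h)^\alpha\ge cL\rho^{1+\alpha}$. By Corollary 4.2, replacing $f$ by $f_R=f1_{\{\langle x\rangle\le R\}}$ changes $\Xi^Y_\varepsilon$ only on an event of negligible probability. By the same corollary and Cauchy–Schwarz, it changes $\mathfrak m_\varepsilon$ by $o(\varepsilon)$. Hence it suffices [DZ, Theorem 4.2.13] to treat
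$$\Upsilon(t)=\frac\delta\lambda\int_0^{t/\varepsilon}g(s,Y_{\hat s})\,ds,\qquad g(s,x)=f_R(\varepsilon\hat s,x)-\mathbb E_{\pi_h}f_R(\varepsilon\hat s,Y_{\hat s}).$$
On $\{\langle x\rangle\le R\}$ we have $\langle x\rangle\le CLr(x)$. Therefore $|g|\le C\min\{\langle x\rangle^p,Hr^{2\alpha}\}$.

*Finite-dimensional distributions.* Let $\vartheta$ be a step function. Since $\delta H\to0$, Proposition 5.1 applies to a fixed multiple of $\vartheta(\varepsilon s)\cdot g(s,x)$, with $z$ of order $\delta$. Its error term is $O(\delta+\delta^3/\varepsilon)=o(\lambda)$. The deterministic centering does not affect the variance, and Assumption 2.2 provides the a.e. convergence needed in Lemma 5.2. Thus
$$\lambda^{-1}\log\mathbb E\exp\Big(\lambda\int_0^T\vartheta\cdot d\Upsilon\Big)\to\frac12\int_0^T\vartheta^TM_f\vartheta\,dt. \tag{5.6}$$
The Gärtner–Ellis theorem gives the LDP for all finite-dimensional distributions.

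*Exponential tightness.* Fix $[t_1,t_2]\subset[0,T]$ and $y>0$. Replace $g$ by plus or minus one of its components, set to zero unless $\varepsilon s\in[t_1,t_2]$. Let $S_t=\int_0^tg(s,Y_{\hat s})\,ds$. In the notation of Proposition 5.1, $M_j=S_{j\tau}+u_j(Y_{j\tau})$ is a martingale with final value $S_{T/\varepsilon}$. Doob's inequality and (5.6) give
$$\limsup\lambda^{-1}\log\mathbb P\Big(\frac\delta\lambda\max_jM_j\ge y\Big)\le\inf_{z>0}\{Cz^2(t_2-t_1)-zy\}=-\frac{cy^2}{t_2-t_1}.$$
By (5.4),
$$\sup_tS_t\le\max_jM_j+CH\max_j\Theta_j,\qquad\Theta_j=V(Y_{j\tau})+A_{(j+1)\tau}-A_{j\tau}.$$
By (4.2), $\mathbb Ee^{c\Theta_j}\le C$. Hence
$$\mathbb P\Big(\frac\delta\lambda\,CH\max_j\Theta_j\ge y\Big)\le C\varepsilon^{-1}\exp\Big(-\frac{cy\lambda}{\delta H}\Big),$$
which is negligible by (5.5). Covering $[0,T]$ by intervals of length $\eta$, we conclude that
$$\lim_{\eta\to0}\limsup_{\varepsilon\to0}\lambda^{-1}\log\mathbb P\Big(\sup_{|t-s|\le\eta}|\Upsilon(t)-\Upsilon(s)|\ge y\Big)=-\infty.$$
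Since $\Upsilon(0)=0$, the family is exponentially tight along every sequence $\varepsilon\to0$.

The LDP in the uniform topology now follows from [DZ, Theorem 4.6.1 and Corollary 4.2.6]. Its good rate function is the supremum of the finite-dimensional ones, which is $I_f$ by Lemma 3.1. ∎

### 5.1 Proof of Theorem 2.3

If $\alpha\le1$, then $Y=Z$ and Proposition 5.3 gives the first assertion. If $\alpha>1$, the two schemes agree up to the first grid time at which $\langle Y\rangle>R_h$. Since $R_h^{1+\alpha}=\theta^\kappa h^{-\kappa}$, Corollary 4.2 gives some $c_1>0$ with
$$\mathbb P(\Xi_\varepsilon\ne\Xi_\varepsilon^Y)\le C\varepsilon^{-1}\exp(-c_1h^{-\kappa}). \tag{5.7}$$
Under (S$_{c_1}$) this is negligible and $\rho=O(R_h)$. So Proposition 5.3 again gives the first assertion.

Under (B), the centered and uncentered families are exponentially equivalent. Conversely, suppose both satisfy the MDP. The good rate function $I_f$ vanishes only at $0$, so both families tend to $0$ in probability. Their difference $\mathfrak m_\varepsilon/\delta$ then tends to $0$. ∎

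## 6. Necessity and the critical scale

For $\alpha>1$ let $r_0=(4/\gamma)^{1/(\alpha-1)}$ and $O_h=\{|x|\ge r_0h^{-1/(\alpha-1)}\}$. The next lemma quantifies the instability mechanism of [MSH, HJK].

**Lemma 6.1.** *Let $\alpha>1$ and let $f$ have exact order $p$. Suppose that for some fixed $l$, from every starting point, $(Z_{kh})$ visits $O_h$ within $l$ steps with probability at least $\exp(-c_2h^{-\kappa})$. Then the first component of $\Xi_\varepsilon$ satisfies, for some $c>0$,*
$$\mathbb P\big(\Xi_{\varepsilon,1}(T)\ge c\big)\ge\tfrac14\min\{1,\ \varepsilon^{-1}\exp(-c_2h^{-\kappa})\}.$$

*Proof.* The chain visits $O_h$ at some step $k_0\le l\lceil1/\varepsilon\rceil$ with probability at least half of the minimum above. Let $U_k$ be the supremum of the norm of the noise increment of $Z$ during step $k$. Given the path up to $k_0$, the event $\{U_{k_0+i}\le i+1\text{ for all }i\ge0\}$ has probability at least $\frac12$. We work on this event.

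For $x\in O_h$ we have $h|b(x)|\ge4|x|$, and so $|x+hb(x)|\ge3|x|$. By induction, $x_i=Z_{(k_0+i)h}$ satisfies $|x_{i+1}|\ge2|x_i|$ for all $i\ge0$.

Choose $R$ such that $f_1\ge c$ outside $\{|x|\le R\}$. During step $k_0+i$, the time that $Z$ spends in this ball is at most
$$2(R+i+1)/|b(x_i)|\le h(R+i+1)2^{-i}.$$
So $Z_{\hat s}$ spends a total time $O(h/\varepsilon)$ in the ball, the time before step $k_0$ included. As $f_1$ is bounded below, $\Xi_{\varepsilon,1}(T)\ge cT-O(h)$. ∎

### 6.1 Proof of Theorem 2.4

By the MDP upper bound and Lemma 3.1,
$$\limsup\lambda^{-1}\log\mathbb P\Big(\sup_{s\le t}|\Xi_\varepsilon(s)|\ge y\delta\Big)\le-cy^2/t\qquad(y>0,\ 0<t\le T). \tag{6.1}$$

*Stability.* Let $\alpha>1$. From any starting point, the first coordinate of $Z_h$ is Gaussian with variance at least $h/K$. So Lemma 6.1 applies with $l=1$ and $c_2=Kr_0^2$. By (6.1) the probability in that lemma is negligible. This is exactly (S$_{c_2}$).

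*Growth.* We may assume $p>2\alpha$. Put $R=\lambda^{1/(1+\alpha)}$ and $t_1=R^{1-\alpha}$. Then $\varepsilon t_1\le\delta^2\to0$. Also $h/t_1\to0$; for $\alpha>1$ this uses $h^\kappa\lambda\to0$, which was just proved.

Let $e_1$ be a unit vector. By Girsanov's theorem there is a law $\widetilde{\mathbb P}$ under which $Z$ has drift $R^\alpha e_1$ until time $t_1$ or until it leaves $\{|x|<2R\}$. The required control is bounded by $CR^\alpha$. So the relative entropy of $\widetilde{\mathbb P}$ with respect to $\mathbb P$ is at most $CR^{2\alpha}t_1=C\lambda$. Consider the event
$$E=\{|Z_s-sR^\alpha e_1|\le R/8\text{ for all }s\le t_1\}.$$
Since $t_1=o(R^2)$, we have $\widetilde{\mathbb P}(E)\to1$. The entropy inequality $\widetilde{\mathbb P}(E)\log(1/\mathbb P(E))\le C\lambda+\log2$ then gives $\mathbb P(E)\ge e^{-C\lambda}$.

On $E$ we have $|Z_{\hat s}|\ge R/4$ for $t_1/2\le s\le t_1$. Therefore
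$$\Xi_{\varepsilon,1}(\varepsilon t_1)\ge c\,\varepsilon t_1R^p=c\,\delta^2\lambda^{(p-2\alpha)/(1+\alpha)}.$$
If (G) fails, the right side is at least $y\delta$ along a sequence, for some $y>0$. This contradicts (6.1) for small $t$. ∎

### 6.2 Proof of Theorem 2.6

The rescaled chain $\zeta_k=h^{1/(\alpha-1)}Z_{kh}$ satisfies
$$\zeta_{k+1}=F_h(\zeta_k)+h^{\kappa/2}G_k,$$
where the $G_k$ are independent standard Gaussian vectors and $F_h\to F$ locally uniformly. We argue as in the discrete-time Freidlin–Wentzell theory [Ki]. The quantity minimized in (2.2) is called the cost of a path.

*Upper bound.* Let $c_1<c_*$. Choose a small $\eta>0$ with $\sqrt{2c_*}-3\eta>\sqrt{2c_1}$, and then $\theta<2$ with $\theta^{1/(\alpha-1)}>r_*-\eta$. On the annulus $\eta\le|y|\le r_*-\eta$ we have $|F_h(y)|\le|y|-c_\eta$. Fix $l$ with $c_\eta(l-1)-r_*\ge\sqrt{2c_*l}$.

If $\Xi_\varepsilon\ne\Xi^Y_\varepsilon$, there is a first $k\le T/(\varepsilon h)$ with $|\zeta_k|\ge r_*-\eta$. Let $j<k$ be the last index with $|\zeta_j|\le\eta$, and put $\Sigma_j=h^{\kappa/2}|(G_j,\dots,G_{j+l-1})|$.

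- If $k-j>l$, then $\zeta_{j+1},\dots,\zeta_{j+l}$ lie in the annulus. Hence $\sqrt l\,\Sigma_j\ge c_\eta(l-1)-r_*$, so $\Sigma_j\ge\sqrt{2c_*}$.
- If $k-j\le l$, move $\zeta_k$ outwards by $\eta$ in the path $(0,\zeta_j,\dots,\zeta_k)$. The new path is admissible in (2.2). By the triangle inequality, $\Sigma_j\ge\sqrt{2c_*}-3\eta$ for small $h$.

The variable $h^{-\kappa}\Sigma_j^2$ is chi-square with $ld$ degrees of freedom for each fixed $j$. A union bound over $j$ therefore gives (5.7) with the chosen $c_1$; the strict inequality defining $\eta$ absorbs the factor $1/h$. The proof of Theorem 2.3 used no other property of $c_1$.

*Lower bound.* Let $c_2>c_*$. Orbits of $F$ tend to $0$ from $|y|<r_*$ and to infinity from $|y|>r_*$. The sphere $|y|=r_*$ can be left at arbitrarily small cost. So from every $y$ there is a finite path to $\{|y|>r_0\}$ of cost less than $c_2$.

The cost is continuous in the points of the path. By compactness, finitely many such paths suffice for all starting points with $|y|\le r_0$, after a small change of their first point. Integrating the Gaussian transition densities over small fixed neighbourhoods of these paths verifies the hypothesis of Lemma 6.1 with the chosen $c_2$. This proves (a).

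*Proof of (b).* Here $\rho=O(R_h)$ for each $\theta<2$. Proposition 5.3 gives
$$\lambda^{-1}\log\mathbb P\big(\Xi^Y_\varepsilon(T)-\mathfrak m_\varepsilon(T)\ge y\delta\big)\to-y^2/(2v).$$
For each $\theta$ the bound (5.7) tends to $0$, so $(\Xi_\varepsilon-\mathfrak m_\varepsilon)/\delta\to0$ in probability. Hence (B) for one value of $\theta$ implies (B) for all, and $\mathfrak m_\varepsilon(T)$ may be dropped from the last display.

Combining this with (5.7) and letting $c_1\uparrow c_*$ gives the upper bound in (b). It also gives the lower bound when $y^2/(2v)<c_*\ell$. In the remaining case the lower bound follows from Lemma 6.1 on letting $c_2\downarrow c_*$. ∎

## 7. Poisson equation and the bias

In this section $a$ is $\nu$-Hölder and $Y_0$ has law $\pi_h$. We write $\bar{\mathbb E}$ for the expectation when, in addition, $s$ is independent and uniform on $[0,h]$. Itô's formula and stationarity give
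$$\bar{\mathbb E}\big[b_h(Y_0)\cdot Dv(Y_s)+\tfrac12a(Y_0):D^2v(Y_s)\big]=0 \tag{7.1}$$
for $v\in C_c^\infty$. By (4.6) this extends to all $v$ with $\|v\|_{2,m}<\infty$.

As in [MST], we apply (7.1) to the solution of a Poisson equation. Bounding the resulting error in absolute value gives the order $h^{\nu/2}$ familiar from finite horizons [MP, KM]. We gain a further factor by showing that one stationary step is almost reversible. For additive noise on a finite horizon, compare the rates in [BJ, H].

**Lemma 7.1.** *For every $m$ and all $z\in\mathbb R^d$,*
$$|\pi_h(g^z-g)|\le Ch^{\nu/2}\langle z/\sqrt h\rangle^{m+1}\|g\|_m .$$

*Proof.* By cutting $z$ into $\lceil|z|/\sqrt h\rceil$ equal pieces we may assume $|z|\le\sqrt h$. Normalize $\|g\|_m=1$.

*Step 1: the time-averaged law.* By (E), solve $\frac12a:D^2v-\omega v=g$ with $\|v\|_{2,m}\le C$. Put $\tilde v=v^z-v$. Then $\|\tilde v\|_m+\|D\tilde v\|_m\le C|z|$ and
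$$g^z-g=\tfrac12a:D^2\tilde v+\tfrac12(a^z-a):D^2v^z-\omega\tilde v .$$
Evaluate this at $Y_s$ and use (4.6). The last two terms have mean $O(h^{\nu/2})$. In the first term, replacing $a(Y_s)$ by $a(Y_0)$ costs $O(h^{\nu/2})$. By (7.1), what remains is $-\bar{\mathbb E}[b_h(Y_0)\cdot D\tilde v(Y_s)]=O(\sqrt h)$. Thus
$$|\bar{\mathbb E}(g^z-g)(Y_s)|\le Ch^{\nu/2}\|g\|_m. \tag{7.2}$$

*Step 2: removing the time average.* For $K^{-1}I\le A\le KI$, let $k_A$ be the function with Fourier transform $\psi(\xi^TA\xi/2)$, where $\psi(t)=t/(e^t-1)$. The map $A\mapsto k_A$ is bounded and Lipschitz for every Schwartz seminorm. Taking Fourier transforms shows that
$$\int_0^1\phi_{tA}*k_A\,dt=\phi_A. \tag{7.3}$$
Define
$$\mathcal S_Ag(y)=\int k_A(w)g(y+\sqrt hw)\,dw,\qquad\mathcal Sg(y)=\mathcal S_{a(y)}g(y),\qquad g^*(y)=\int\frac{|g(y+\sqrt hw)|}{\langle w\rangle^{m+d+1}}\,dw .$$
Then $\|g^*\|_m\le C$, $|\mathcal S_Ag|\le Cg^*$ and $|\mathcal S_Ag-\mathcal S_{A'}g|\le C|A-A'|g^*$.

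Compare $\pi_h(g)=\mathbb Eg(Y_h)$ with $\bar{\mathbb E}\,\mathcal Sg(Y_s)$. In the latter, replace $\mathcal S_{a(Y_s)}$ by $\mathcal S_{a(Y_0)}$. In both, replace the density $p_s(x,\cdot)$ by $\phi_{a(x)}$. By (4.5) and (4.6), each replacement costs $O(h^{\nu/2})$. The resulting expressions are equal by (7.3). Hence
$$\pi_h(g)=\bar{\mathbb E}\,\mathcal Sg(Y_s)+O(h^{\nu/2}).$$
The same holds for $g^z$, and $\|\mathcal S(g^z)-(\mathcal Sg)^z\|_m\le C|z|^\nu$. Applying (7.2) to $\mathcal Sg$ completes the proof. ∎

**Lemma 7.2.** *Suppose $\Phi(x,y)=-\Phi(y,x)$ and*
$$|\Phi(x,y)|\le|x-y|^\beta\langle x\rangle^N\langle y\rangle^N(G(x)+G(y)).$$
*Then $|\mathbb E\Phi(Y_0,Y_s)|\le Ch^{(\nu+\beta)/2}\|G\|_m$ for $0<s\le h$.*

*Proof.* Put $g_w(x)=\Phi(x,x+\sqrt sw)\,\phi_{a(x+\sqrt sw/2)}(w)$. By (4.5) and (4.6),
$$\mathbb E\Phi(Y_0,Y_s)=\int\pi_h(g_w)\,dw+O(h^{(\nu+\beta)/2}\|G\|_m).$$
Antisymmetry gives $g_{-w}(x)=-g_w(x-\sqrt sw)$. The integral therefore equals
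$$\tfrac12\int\pi_h\big(g_w-g_w(\cdot-\sqrt sw)\big)\,dw.$$
For every $k$ we have $\|g_w\|_{m+2N}\le C_kh^{\beta/2}\langle w\rangle^{-k}\|G\|_m$. Now apply Lemma 7.1. ∎

### 7.1 Proof of Theorem 2.7

Fix $t$ and write $f$ for a component of $f(t,\cdot)$. All bounds below are uniform in $t$.

*The Poisson equation.* By [PV, Theorem 1], $u=\int_0^\infty P_sf\,ds$ belongs to $W^{2,4d}_{\rm loc}$ and solves $\mathcal Lu=-f$. Since $\mathcal L\langle x\rangle^N\le C$, we have $P_s|f|\le C(\langle x\rangle^N+s)$. Use this bound for $s\le C\langle x\rangle^{1+\alpha}$, and Lemma 4.3 for larger $s$. It follows that $u$ grows at most polynomially.

Rescale the ball of radius $\langle x\rangle^{-\alpha}$ about $x$ to unit size. The rescaled drift is bounded uniformly in $x$. The interior estimate [GT, Theorem 9.11], with a covering by such balls, then gives $\|u\|_{2,m}\le C$ for large $m$.

For $|z|\le1$, the function $\tilde u=u^z-u$ satisfies $\|\tilde u\|_m+\|D\tilde u\|_m\le C|z|$ and
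$$\tfrac12a:D^2\tilde u=-(f^z-f)-\tfrac12(a^z-a):D^2u^z-(b^z-b)\cdot Du^z-b\cdot D\tilde u .$$
After increasing $m$, the right side has norm $O(|z|^\beta)$. By (E) we get, for all $z$,
$$\|Du^z-Du\|_m\le C|z|\langle z\rangle^m,\qquad\|D^2u^z-D^2u\|_m\le C|z|^\beta\langle z\rangle^m. \tag{7.4}$$

*The bias.* By (7.1) and (4.1),
$$\bar{\mathbb E}f(Y_s)=\bar{\mathbb E}\big[(b(Y_0)-b(Y_s))\cdot Du(Y_s)+\tfrac12(a(Y_0)-a(Y_s)):D^2u(Y_s)\big]+O(h^2).$$
Each term has the form $(\mathsf c(x)-\mathsf c(y))\mathsf U(y)$, evaluated at $(x,y)=(Y_0,Y_s)$. Split it as
$$\tfrac12(\mathsf c(x)-\mathsf c(y))(\mathsf U(x)+\mathsf U(y))+\tfrac12(\mathsf c(x)-\mathsf c(y))(\mathsf U(y)-\mathsf U(x)).$$
The first part is antisymmetric, so its mean is $O(h^{(\nu+\beta)/2})$ by Lemma 7.2. For the second part, write $y=x+\sqrt sw$ and use (4.5), (4.6) and (7.4). Its mean is $O(h^{(\beta+1)/2})$ for the drift term and $O(h^{(\nu+\beta)/2})$ for the diffusion term. So $\bar{\mathbb E}f(Y_s)=O(h^{(\nu+\beta)/2})$.

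Lemma 7.2 with $\Phi(x,y)=f(y)-f(x)$ shows that $\mathbb Ef(Y_s)-\pi_h(f)=O(h^{(\nu+\beta)/2})$ for each $s\le h$. Hence $|\mathbb Ef(Y_s)|\le Ch^{(\nu+\beta)/2}$ for all $s$, which gives the bound on $\mathfrak m_\varepsilon$.

Under (2.3), condition (B) therefore holds. Also $\delta\ge h$ eventually, so $\log(1/\varepsilon)=\log(\lambda/\delta^2)\le\lambda+2\log(1/h)$. For $\alpha>1$, the hypothesis $h^\kappa\lambda\to0$ then implies (S$_{c_1}$). Theorem 2.3 gives the MDP.

*Sharpness.* Let $d=1$ and $0<\beta\le\nu<1$. Take
$$\frac1{a(x)}=1+c'\sum_{j\ge1}2^{-\nu j}\cos(2^jx),\qquad b(x)=-x\,a(x),$$
with $c'\sum_j2^{-\nu j}=\frac12$. Then $a$ is $\nu$-Hölder and $\frac23\le a\le2$. The density of $\pi$ is proportional to $e^{-x^2}/a(x)$. The Gaussian has a positive Fourier transform, so $\pi(\cos(2^j\cdot))\ge c2^{-\nu j}$.

Let $\xi=2^j$ and $h=h_j=L^2\xi^{-2}$, with $L\ge4$ fixed. For $s\le h$,
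$$\mathbb Ee^{i\xi Y_s}=\pi_h(g),\qquad g(x)=e^{i\xi x}\chi(x),\qquad\chi=\exp(is\xi b-s\xi^2a/2).$$
Let $z\le\sqrt h$ be half the period of $e^{i\xi x}$. Then $|g|\le e^{-s\xi^2/3}$ and
$$|g+g^z|=|\chi-\chi^z|\le C\langle x\rangle h^{\nu/2}e^{-s\xi^2/4}.$$
Since $2g=(g+g^z)-(g^z-g)$, Lemma 7.1 gives $|\pi_h(g)|\le Ch^{\nu/2}e^{-s\xi^2/4}$, with $C$ independent of $L$.

Let $\hat\pi_h$ be $\pi_h$ for the Riemann sum, and the time average $\bar\pi_h$ for the integral estimator. Taking $s=h$, or averaging over $s$, we obtain $|\hat\pi_{h_j}(\cos(2^j\cdot))|\le CL^{\nu-2}2^{-\nu j}$. So for large fixed $L$ and all large $j$,
$$|(\hat\pi_{h_j}-\pi)(\cos(2^j\cdot))|\ge c2^{-\nu j}.$$

Now let $f$ be $\sum_j\pm2^{-\beta j}\cos(2^jx)$, with independent fair signs, minus its mean under $\pi$. This function is bounded and $\beta$-Hölder. Conditioning on all signs but the $j$th shows that $|\hat\pi_{h_j}(f)|\ge c2^{-(\nu+\beta)j}$ with probability at least $\frac12$. Hence for some choice of signs this holds for infinitely many $j$.

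Along these $j$ take $\delta=h_j^{(\nu+\beta)/2}$ and $\varepsilon=\delta^3$. Then $\mathfrak m_\varepsilon(T)=T\hat\pi_h(f)+O(\varepsilon h)$ is not $o(\delta)$. By Theorem 2.3 the MDP fails. ∎

## References

[BBLZ] M. Bazhba, J. Blanchet, R. J. A. Laeven and B. Zwart. Large deviations asymptotics for unbounded additive functionals of diffusion processes. arXiv:2202.10799.

[BJ] O. Bencheikh and B. Jourdain. Convergence in total variation of the Euler–Maruyama scheme applied to diffusion processes with measurable drift coefficient and additive noise. *SIAM J. Numer. Anal.* 60 (2022).

[CJW] P. Chen, H. Jiang and J. Wang. Central limit theorem and Cramér-type moderate deviations for Milstein scheme. arXiv:2510.03053.

[DGM] R. Douc, A. Guillin and E. Moulines. Bounds on regeneration times and limit theorems for subgeometric Markov chains. *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).

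[DZ] A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[FHX] X. Fan, H. Hu and L. Xu. Cramér-type moderate deviations for Euler–Maruyama scheme for SDE. arXiv:2209.06475.

[G] A. Guillin. Moderate deviations of inhomogeneous functionals of Markov processes and application to averaging. *Stochastic Process. Appl.* 92 (2001).

[GL] A. Guillin and R. Liptser. Examples of moderate deviation principle for diffusion processes. arXiv:math/0503070.

[GS] A. Ganguly and P. Sundar. Inhomogeneous functionals and approximations of invariant distributions of ergodic diffusions: Error analysis through central limit theorem and moderate deviation asymptotics. arXiv:1805.06388. A version appeared in *Stochastic Process. Appl.* (2021); statements and numbering refer to the 2018 preprint.

[GT] D. Gilbarg and N. S. Trudinger. *Elliptic Partial Differential Equations of Second Order*. Springer, 2001.

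[H] T. Holland. A note on the weak rate of convergence for the Euler–Maruyama scheme with Hölder drift. arXiv:2206.12830.

[HJK] M. Hutzenthaler, A. Jentzen and P. E. Kloeden. Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. *Proc. R. Soc. A* 467 (2011).

[HM] M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI*. Birkhäuser, 2011.

[HMS] M. Hairer, J. C. Mattingly and M. Scheutzow. Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* 149 (2011).

[HP] L. Hervé and F. Pène. The Nagaev–Guivarc'h method via the Keller–Liverani theorem. *Bull. Soc. Math. France* 138 (2010).

[J] D. Jin. Large deviations of temporal averages of backward Euler–Maruyama for SDEs with bounded multiplicative noise. arXiv:2612.14432.

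[K1] N. V. Krylov. *Lectures on Elliptic and Parabolic Equations in Sobolev Spaces*. AMS, 2008.

[K2] N. V. Krylov. On time inhomogeneous stochastic Itô equations with drift in $L_{d+1}$. arXiv:2005.08831.

[K3] N. V. Krylov. On diffusion processes with drift in $L_{d+1}$. arXiv:2102.11465.

[Ki] Y. Kifer. A discrete-time version of the Wentzell–Freidlin theory. *Ann. Probab.* 18 (1990).

[KM] V. Konakov and S. Menozzi. Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients. arXiv:1604.00771.

[KS] N. V. Krylov and M. V. Safonov. An estimate of the probability that a diffusion process hits a set of positive measure. *Soviet Math. Dokl.* 20 (1979).

[LTX] J. Lu, Y. Tan and L. Xu. Central limit theorem and self-normalized Cramér-type moderate deviation for Euler–Maruyama scheme. *Bernoulli* 28 (2022).

[MP] R. Mikulevičius and E. Platen. Rate of convergence of the Euler approximation for diffusion processes. *Math. Nachr.* 151 (1991).

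[MSH] J. C. Mattingly, A. M. Stuart and D. J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. *Stochastic Process. Appl.* 101 (2002).

[MST] J. C. Mattingly, A. M. Stuart and M. V. Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. *SIAM J. Numer. Anal.* 48 (2010).

[MT] G. N. Milstein and M. V. Tretyakov. Numerical integration of stochastic differential equations with nonglobally Lipschitz coefficients. *SIAM J. Numer. Anal.* 43 (2005).

[PV] E. Pardoux and A. Yu. Veretennikov. On the Poisson equation and diffusion approximation. I. *Ann. Probab.* 29 (2001).

[RT] G. O. Roberts and R. L. Tweedie. Exponential convergence of Langevin distributions and their discrete approximations. *Bernoulli* 2 (1996).

[SV] D. W. Stroock and S. R. S. Varadhan. *Multidimensional Diffusion Processes*. Springer, 1979.

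[Z] X. Zhang. A discretized version of Krylov's estimate and its applications. *Electron. J. Probab.* 24 (2019).
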